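# Overloaded Processor Sharing and Kelly Networks, with and without Impatience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open networks of processor sharing queues, and more generally Kelly networks, are studied at arbitrary load. Routes are arbitrary, and service requirements at symmetric stations have a general joint law. We prove that the queues grow at deterministic rates, given by the unique solution of a fixed point equation that does not involve the service disciplines. When jobs abandon at rates depending on the station, the same equation gives the fluid limit and the steady state. For Markovian networks of symmetric queues, the unsaturated stations keep a product form. Other kinds of impatience behave differently. We characterize the patience laws for which the fixed point is always unique, and we construct an ergodic product form network that becomes transient when one class of jobs abandons, however slowly.

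## 1. Introduction

### Overload and Impatience in Networks

Gromoll, Robert and Zwart [11] showed that an overloaded Processor Sharing (PS) queue with impatient jobs is governed by a fixed point equation, which measures the service wasted on jobs that later abandon. In communication and computer systems a job usually needs several servers in turn. Its abandonment then wastes service upstream and relieves the stations downstream.

The standard models of such systems are the multiclass networks of Baskett et al. [4] and Kelly [15]. When every load is below one, they are ergodic and have independent geometric queue lengths [3, 15]. When some load exceeds one, this theory does not say which queues grow, how fast they grow, or how many jobs get through.

For a single class of jobs these questions were answered by Goodman and Massey [10]; see also Chen and Mandelbaum [7]. The single class theory rests on monotonicity, which multiclass networks lack. The output of a saturated station depends on the composition of its backlog, and with feedback this composition depends on the earlier output.

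The closest multiclass results concern fluid models. Bramson [5] proved convergence to equilibrium for First In First Out (FIFO) networks of Kelly type and for head-of-the-line proportional PS networks, when no load exceeds one. In overload, Khanin, Khmelev, Rybko and Vladimirov [16] proved that the fluid model of a FIFO reentrant line of Kelly type has a unique solution with constant flows. This leaves open whether the network follows that solution.

Convergence in overload is known for one station. See Jean-Marie and Robert [13] and Puha et al. [19] for PS, Valse and Jannesari [22] for a FIFO fluid with feedback, and [11] and Loeser [17] for PS with impatience. Remerova et al. [20] treat impatient flows that hold all their resources at once, and Anselmi et al. [2] treat congested closed networks. We know of no law of large numbers for overloaded open Kelly networks, even with exponential FIFO servers.

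### Results of the Paper

We prove such a law for every open network of single server Kelly queues, assuming only that the total requirement of a job has a finite mean. With exponential patience, the explicit fluid limit found in [11, Section 4.2] for one PS queue extends to all these networks, and the stationary distributions concentrate at its equilibrium.

The main tool is a product form *inequality*, valid at every time and every load. It comes from comparing the network with a tilted version of Kelly's reversed process. Time reversal was used for one transient symmetric queue by Fralix and Zwart [8], in their proof of a conjecture of Kella et al. [14]. The tilted weights resemble those of networks with negative customers [9]. The product form of the unsaturated stations is obtained by the entropy production method of Guo et al. [12].

The limit theorems assume Poisson arrivals and memoryless patience, which [11] does not need for one station. Some restrictions of this kind are necessary. Bramson [6] showed that subcritical Last In First Out (LIFO) networks with renewal arrivals can be unstable. We show that general patience laws can give several fixed points, and that class dependent abandonment can make a stable PS network transient. In that example two stations are prevented from working together, as in [18, 21]. That withholding traffic can destabilize a network was shown by Andrews [1] for FIFO with adversarial input.

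### Organization

Section 2 states the results. Section 3 treats the fixed point equation and Section 4 gives examples. The time reversal is carried out in Section 5, and the limit theorems are proved in Sections 6 and 7. Section 8 contains the transient network.

## 2. Model Description and Results

For a vector $x$, write $|x|=\sum_j|x_j|$. The unit vectors are $e_j$, and $\langle f,m\rangle=\int f\,dm$. All test functions are measurable.

### 2.1. Stochastic model

There are $J$ stations, each with a server of unit speed. The discipline of station $j$ is given by probability vectors $\gamma_j(\cdot,n)$ and $\delta_j(\cdot,n)$ on $\{1,\dots,n\}$, for $n\ge1$. When $n$ jobs are present, the job in position $l$ is served at rate $\gamma_j(l,n)$. A job whose entrance brings the population to $n$ takes position $l$ with probability $\delta_j(l,n)$. Entrances and departures preserve the order of the other jobs.

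A station is *symmetric* if $\gamma_j=\delta_j$. PS and preemptive LIFO are symmetric, and FIFO is not.

Jobs arrive in a Poisson process of rate $\lambda$ and carry i.i.d. *itineraries* $(j_1,b_1;\dots;j_K,b_K)$, with $1\le K<\infty$. In its $k$th stage a job requires service $b_k>0$ at station $j_k$. We make two assumptions.

- Every station is visited with positive probability, and $L=b_1+\dots+b_K$ has a finite mean.
- Each requirement at a non-symmetric station $j$ is exponential with rate $\mu_j$, conditionally on the route and on all other requirements.

The law of the itinerary is otherwise arbitrary. The *mark* $\kappa$ of a job is its itinerary with the requirements at non-symmetric stations erased.

Each job at station $j$ abandons the network at rate $\nu_j\ge0$. The network starts empty. Let $Z_j(t)$ be the number of jobs at station $j$, and $A_j(t)$ the number that have abandoned there by time $t$. For bounded $f$, let $D_k(f,t)$ be the sum of $f(\kappa)$ over the jobs that have completed at least $k$ stages by time $t$. For a symmetric station, $\mathcal Z_j(t)$ is the point measure of the residual requirements of the visits in progress.

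### 2.2. The fixed point equation

For $0\le x\le L$, let $\ell_j(x)$ be the part of the first $x$ units of a job's service that takes place at station $j$. For $c\in\mathbb R_+^J$ put

$$\rho_j(c)=\lambda\,\mathbf E\int_0^L e^{-c\cdot\ell(x)}\,d\ell_j(x).\tag{2.1}$$

These functions are positive and continuous, and $\rho_j(0)$ is the usual load. The fixed point equation is

$$\rho_j(c)\le1\ \text{ for all } j,\qquad \rho_j(c)=1\ \text{ whenever } c_j>0.\tag{2.2}$$

**Theorem 2.1.** *For all $t>0$, $c\in\mathbb R_+^J$ and $n,a\in\mathbb Z_+^J$,*

$$\mathbf P\big(Z(t)=n,\ A(t)=a\big)\le e^{|\nu|t}\prod_{j=1}^J\rho_j(c)^{n_j+a_j}\,e^{c_j(1-\rho_j(c))t}.\tag{2.3}$$

**Theorem 2.2.** *Equation (2.2) has a unique solution $c^*$. If $\nu=0$, then for every $k$ and bounded $f$, almost surely,*

$$\frac{Z(t)}t\to c^*,\qquad \frac{D_k(f,t)}t\to d_k(f):=\lambda\,\mathbf E\Big[f(\kappa)\exp\Big(-\sum_{i\le k}c^*_{j_i}b_i\Big);\,K\ge k\Big].$$

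### 2.3. A fluid scaling

As in [11], patience is made large. In the $r$th network the abandonment rates are $\nu_j/r$. Define

$$z_j(t)=\frac{c_j^*}{\nu_j}\big(1-e^{-\nu_jt}\big),$$

which is read as $c_j^*t$ if $\nu_j=0$. Define measures $\vartheta_j$ on $(0,\infty)$ by

$$\vartheta_j(x,\infty)=\lambda\,\mathbf E\sum_{k:\,j_k=j}\exp\Big(-\sum_{i<k}c^*_{j_i}b_i\Big)\int_0^{(b_k-x)^+}e^{-c_j^*u}\,du .$$

**Theorem 2.3.** *Let $r\to\infty$.*

1. *In probability, uniformly on compact time intervals, $Z^r(rt)/r\to z(t)$ and $D_k^r(f,rt)/r\to t\,d_k(f)$. For each $t$ and each symmetric station, $\mathcal Z^r_j(rt)/r\to z_j(t)\vartheta_j$ weakly, in probability.*
2. *Suppose that every $\nu_j$ is positive. In steady state, $Z_j^r/r\to z_j(\infty)=c_j^*/\nu_j$ in $L^1$, and at symmetric stations $\mathcal Z_j^r/r\to z_j(\infty)\vartheta_j$ weakly, in probability. The long run fraction of jobs that complete their itinerary tends to $1-|c^*|/\lambda$.*

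Call the network *Markovian* if the stages of a job follow a transient Markov chain on a finite set of classes, each class having a fixed station and independent exponential requirements. PS and LIFO stations with phase type requirements are included, by treating phases as classes.

**Theorem 2.4.** *Suppose that the network is Markovian and all stations are symmetric. Put $\rho_j=\rho_j(c^*)$ and $U=\{j:\rho_j<1\}$. If $\nu=0$, then as $t\to\infty$,*

$$\mathbf P\big(Z_j(t)=n_j,\ j\in U\big)\to\prod_{j\in U}(1-\rho_j)\rho_j^{n_j},$$

*and $Z_j(t)\to\infty$ in probability for $j\notin U$. If every $\nu_j$ is positive, the same limits hold in steady state as $r\to\infty$.*

We do not prove this last theorem for FIFO stations or for general service laws.

### 2.4. Other kinds of impatience

Suppose that all stations are PS and that a job abandons at time $rD$ after its arrival. Here $D\in(0,\infty)$ is independent of the itinerary, and $\Phi(u)=\mathbf P(D>u)$. With constant queue lengths $rz$, the first $x$ units of service take time $r\,z\cdot\ell(x)$. The fixed point equation is therefore

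$$\rho_j^\Phi(z):=\lambda\,\mathbf E\int_0^L\Phi\big(z\cdot\ell(x)\big)\,d\ell_j(x)\le1,\quad\text{with equality if } z_j>0.\tag{2.4}$$

For one overloaded station this is the equation $z=\lambda\mathbf E\min\{zL,D\}$ of [11]. For $\Phi(u)=e^{-u}$ it is (2.2).

**Theorem 2.5.** *Equation (2.4) has at most one solution in every network if and only if $\Phi$ is convex on $[0,\infty)$ and strictly convex on $\{\Phi>0\}$.*

The last result shows what can happen when the abandonment rate depends on the class.

**Theorem 2.6.** *There is a network of four PS stations, with Poisson arrivals and all loads below one, with the following property. Let one class of jobs abandon at rate $\nu$ at one station, with no other abandonment. For every sufficiently small $\nu>0$,*

$$\mathbf P\Big(\liminf_{t\to\infty}|Z(t)|/t>0\Big)>0,$$

*and almost surely the network empties only finitely many times.*

## 3. Some Properties of the Fixed Point Equation

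This section proves Theorem 2.5, and with it the uniqueness in Theorem 2.2. Put $d=\sup\{u:\Phi(u)>0\}$.

### 3.1. Uniqueness

Under the convexity condition, $\Phi(u)=\int(v-u)^+\beta(dv)$ for a measure $\beta$ on $(0,\infty)$ that charges every open subinterval of $(0,d)$. Let $z,z'$ be solutions. Then $z\cdot\rho^\Phi(z)=|z|\ge z\cdot\rho^\Phi(z')$, and likewise with $z$ and $z'$ exchanged. Hence

$$(z-z')\cdot\big(\rho^\Phi(z)-\rho^\Phi(z')\big)\ge0.\tag{3.1}$$

For a given itinerary, put $V=(z-z')\cdot\ell$, $\tau_\theta=z'\cdot\ell+\theta V$ and $x_{\theta,v}=\sup\{x\le L:\tau_\theta(x)<v\}$. For $0\le\theta\le1$ the function $\tau_\theta$ is nondecreasing, so

$$\begin{aligned}\int_0^L\big(\Phi(\tau_1)-\Phi(\tau_0)\big)\,dV&=-\int_0^1d\theta\int\beta(dv)\int_0^L1_{\{\tau_\theta<v\}}V\,dV\\&=-\frac12\int_0^1d\theta\int\beta(dv)\,V(x_{\theta,v})^2 .\end{aligned}\tag{3.2}$$

Fubini's theorem applies because the integral of $1_{\{\tau_\theta<v\}}|V|$ over $(\theta,v)$ is $|\Phi(\tau_1)-\Phi(\tau_0)|\le1$. The left side of (3.1) is $\lambda$ times the mean of (3.2). Thus (3.2) vanishes almost surely.

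Suppose that $z_j>z_j'$ for some $j$. Then $\rho_j^\Phi(z)=1$, so with positive probability some visit to $j$ begins while $z\cdot\ell<d$. On this event, consider the first stage at a station $i$ with $z_i\ne z_i'$. At its start all the $\tau_\theta$ have a common value $v_0<d$. Inside it, $V\ne0$ and $\tau_\theta$ increases strictly for $0<\theta<1$. The values of $v$ just above $v_0$ then make (3.2) negative, a contradiction. Hence $z\le z'$, and by symmetry $z=z'$.

### 3.2. Multiple solutions

Assume uniqueness in every network. Put $\Gamma_p(a)=p^{-1}\int_a^{a+p}\Phi(u)\,du$ and

$$\Delta(a,p,q)=\Gamma_p(a)+\Gamma_p(a+q)-\Gamma_q(a)-\Gamma_q(a+p).$$

Take three stations and two equally likely routes, $0\to1\to2$ and $0\to2\to1$. The requirement is $b$ at station 0 and $1$ elsewhere. At $z=(a/b,p,q)$,

$$\rho_0^\Phi=\lambda b\,\Gamma_a(0),\qquad\rho_1^\Phi=\tfrac\lambda2\big(\Gamma_p(a)+\Gamma_p(a+q)\big),\qquad\rho_2^\Phi=\tfrac\lambda2\big(\Gamma_q(a)+\Gamma_q(a+p)\big).$$

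Suppose that $\Delta(a,p,q)=0$ for some $0<a<d$ and $0<p<q$. We can then choose $\lambda$, and next $b$, so that these three numbers equal one. Both $(a/b,p,q)$ and $(a/b,q,p)$ solve (2.4), which is excluded.

So the continuous function $\Delta$ has a constant sign on this connected parameter set. The sign is positive, since $\Delta\to\Gamma_p(a)>0$ as $q\to\infty$. Now

$$2\Delta(a,p,2p)=\Gamma_p(a)-2\Gamma_p(a+p)+\Gamma_p(a+2p),$$

which is positive for $0<a<d$ and zero for $a\ge d$. Divide by $p^2$ and let $p\to0$ to get $\Phi''\ge0$ as a distribution on $(0,\infty)$. Since $\Phi$ is right continuous, it is convex. Positivity of $\Delta$ shows that it is not affine on any subinterval of $(0,d)$. ∎

## 4. Applications

**One station.** If $\lambda\mathbf EL>1$, then $c^*$ is the positive root of $c=\lambda\mathbf E[1-e^{-cL}]$. For Poisson arrivals this extends the growth rate of [13], and the explicit fluid solution of [11], to every symmetric discipline.

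**Exponential stations.** Suppose that all requirements are independent, and exponential with rate $\mu_j$ at station $j$. With $p_j=\mu_j/(\mu_j+c_j)$, equation (2.2) becomes

$$p_j=\min\{1,\mu_j/a_j\},\qquad a_j=\lambda\,\mathbf E\sum_{k:\,j_k=j}\ \prod_{i<k}p_{j_i},$$

and $c_j^*=(a_j-\mu_j)^+$. For Jackson networks these are the equations of [10]. For FIFO reentrant lines they describe the steady solution of [16]. Theorem 2.2 shows that the stochastic network follows it.

**Congestion collapse on a ring.** Let jobs enter each station of a ring at rate $\alpha$ and visit $K\ge2$ consecutive stations, with independent unit exponential requirements. By uniqueness, all $p_j$ have a common value $p$. If $\alpha K>1$, then $\alpha(p+\dots+p^K)=1$. Completed jobs leave each station at rate $\alpha p^K$, which is asymptotic to $\alpha^{1-K}$ as $\alpha\to\infty$.

## 5. Time Reversal

### 5.1. Records and the reversed network

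Fix $t>0$. To each visit of a job to a station $j$, attach the *amount*

$$\int\delta_j\big(l(u),Z_j(u)\big)\,du,$$

where $l(u)$ is the job's position and the integral runs over the part of the visit in $[0,t]$. At a symmetric station this is the service received. At other stations it is only a bookkeeping device.

The *record* of a job consists of its mark and the amounts of the visits it has begun. Let $y\in\mathbb R_+^J$ be the vector of its total amounts at the stations. If $I_j(t)$ is the idle time of station $j$, then

$$\sum_{\text{jobs}}y_j=t-I_j(t).\tag{5.1}$$

Define finite measures on records by

$$\langle\varphi,m_0\rangle=\lambda\,\mathbf E\,\varphi(\kappa;b_1,\dots,b_K),\qquad\langle\varphi,m_j\rangle=\lambda\,\mathbf E\sum_{k:\,j_k=j}\int_0^{b_k}\varphi(\kappa;b_1,\dots,b_{k-1},u)\,du .$$

Fix $c\in\mathbb R^J_+$, put $w_i=e^{-c\cdot y}m_i$ for $0\le i\le J$, and let $\bar w_i$ be $w_i$ normalized to mass one. By (2.1),

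$$\langle1,w_j\rangle=\rho_j(c)\quad(j\ge1),\qquad\langle1,w_0\rangle=\lambda-c\cdot\rho(c).\tag{5.2}$$

The *reversed network* runs from time $t$ down to time 0. A job works off the amounts in its record in reverse order, at the corresponding stations, and then disappears. It is served according to $\delta_j$ and chooses its positions according to $\gamma_j$. Jobs come from three sources, and their records are drawn independently.

- At time $t$, station $j$ holds $n_j$ jobs with records of law $\bar w_j$.
- Jobs enter the last station of their route in a Poisson process of intensity $du\otimes w_0$.
- When station $j$ holds $Z_j$ jobs, each of the $Z_j+1$ possible positions receives a job at rate $\nu_j$, with a record of law $\bar w_j$.

These rates are linear in the population, so there is no explosion. Write $\hat{\mathbf P}_n$ for the law of this process. Read in forward time, the second source gives the completed jobs and the third gives the abandonments.

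### 5.2. The comparison

**Proposition 5.1.** *For every nonnegative function $F$ of the marked trajectory on $[0,t]$,*

$$\mathbf E\big[Fe^{c\cdot I(t)};Z(t)=n,A(t)=a\big]\le e^{|\nu|t}\Big(\prod_j\rho_j(c)^{n_j+a_j}e^{c_j(1-\rho_j(c))t}\Big)\,\hat{\mathbf E}_n\big[F;Z(0)=0,A(t)=a\big].$$

Theorem 2.1 follows by taking $F=1$.

*Proof.* An *event* is an external arrival, an abandonment, or a service completion together with the job's move to its next position or to the exit. A *scheme* is the ordered list of the events in $[0,t]$, with the jobs and positions involved. There are countably many schemes. We first consider trajectories without simultaneous events. Such a trajectory is specified by its scheme, the marks, and the event times $0<t_1<\dots<t_m<t$.

Fix a scheme. Let $\Pi_\delta$ be the product of the probabilities $\delta_j(l,n)$ over all entrances into stations. Let $\Pi_\gamma'$ and $\Pi_\gamma''$ be the products of the service rates $\gamma_j(l,n)$ just before completions, at symmetric and at non-symmetric stations respectively. We may assume that these products are positive, since otherwise the scheme has probability zero. Put

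$$\Xi=\Big(\prod_j\nu_j^{a_j}\Big)\exp\Big(-\sum_j\nu_j\int_0^tZ_j(u)\,du\Big).$$

Call a completion at a symmetric station *forced*, and let $s$ be the vector of times of the other events. The marks and $s$ determine the forced times. On the given scheme, the law of the network is

$$e^{-\lambda t}\prod_{\text{jobs}}\lambda\mathbf P(d\kappa)\cdot\Pi_\delta\,\Pi''_\gamma\,\Xi\prod_{j\text{ non-symmetric}}\mu_j^{N_j}e^{-\mu_j(t-I_j(t))}\;ds,\tag{5.3}$$

where $N_j$ counts the completions at $j$. The formula holds on the set where the times are correctly ordered and no unfinished visit to a symmetric station has exhausted its requirement.

We use two systems of affine coordinates for $(t_1,\dots,t_m)$, each with one coordinate per event.

*Forward coordinates.* To a forced event assign the amount of the visit that it ends. To any other event assign its time. Each coordinate depends only on the time of its own event and on earlier times. The diagonal coefficient of a forced event is the job's service rate just before that event. So the determinant is $\Pi_\gamma'$.

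*Backward coordinates.* To an event that begins a visit assign the amount of that visit. To an exit or an abandonment assign its time. Each coordinate depends only on the time of its own event and on later times. The diagonal coefficient of an entrance is $-\delta_j(l,n)$. So the determinant has absolute value $\Pi_\delta$.

Both systems contain the amounts of the completed visits to symmetric stations, and these are prescribed by the marks. Let $\sigma$ denote the remaining backward coordinates. For every fixed value of the shared coordinates, the map $s\mapsto\sigma$ is an affine bijection, and

$$\Pi_\delta\,ds=\Pi'_\gamma\,d\sigma .$$

No density for the requirements is needed here.

Substitute this into (5.3), and use (5.1) at the non-symmetric stations. A completed visit to such a station, with amount $u$, gets the weight $\mu_je^{-\mu_ju}du$. An unfinished one gets $e^{-\mu_ju}du$. An unfinished visit to a symmetric station gets $1_{\{u<b_k\}}du$. Together with $\lambda\mathbf P(d\kappa)$, these weights form the measure $m_0$ for a completed job, and $m_j$ for a job that is present at $j$ or has abandoned there. Thus (5.3) equals

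$$e^{-\lambda t}\,\Pi'_\gamma\Pi''_\gamma\,\Xi\prod_{\text{jobs}}m_i(d\,\text{record})\prod_{\text{exits, abandonments}}du .$$

By the definition of the reversed network, the law $\hat{\mathbf P}_n$ on the same trajectories is

$$e^{-\langle1,w_0\rangle t}\,\Pi'_\gamma\Pi''_\gamma\,\Xi\,e^{-|\nu|t}\prod_j\rho_j(c)^{-n_j-a_j}\prod_{\text{jobs}}w_i(d\,\text{record})\prod_{\text{exits, abandonments}}du .$$

The factor $e^{-|\nu|t}$ appears because station $j$ receives insertions at total rate $\nu_j(Z_j+1)$. Take the ratio, use (5.1) and (5.2), and sum over schemes. This gives the inequality for trajectories without simultaneous events.

It remains to exclude ties. Events that are not forced are triggered by exponential clocks, so a first tie must be between two forced events. Consider a rational time before which no tie has occurred. The formula above shows that, given the scheme and the marks, the attained services at symmetric stations then have a joint density. A tie at the next event imposes a nontrivial affine relation on them, and so has probability zero. ∎

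## 6. Limit Theorems

### 6.1. Growth rates

Put $Y=Z+A$. From now on the measures $w_i$ are taken with $c=c^*$, whose existence is part of the next lemma.

**Lemma 6.1.** *Equation (2.2) has a solution. For each $\varepsilon>0$ there is an $\eta>0$ with the following property. Let $|\nu|\le\eta$, $t>0$ and $|\varphi|\le1$. Outside an event of probability at most $\eta^{-1}e^{-\eta t}$, one has $|Y(t)-c^*t|\le\varepsilon t$, and the sums of $\varphi$ over the records of completed jobs, of jobs present at $j$, and of jobs that abandoned at $j$ are respectively within $\varepsilon t$ of*

$$t\langle\varphi,w_0\rangle,\qquad Z_j(t)\langle\varphi,\bar w_j\rangle,\qquad A_j(t)\langle\varphi,\bar w_j\rangle .$$

*Proof.* Since $|Y(t)|$ is at most the number of arrivals, the event $|Y(t)|>2\lambda t$ has exponentially small probability. Outside it, $(Z(t),A(t))$ takes at most $(1+2\lambda t)^{2J}$ values. Define

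$$\Theta(z)=\sup_{c\ge0}\ \sum_j(z_j-c_j)\big(1-\rho_j(c)\big).$$

This function is nonnegative and lower semicontinuous on $\mathbb R_+^J$. By (2.3) and the inequality $\rho\le e^{\rho-1}$,

$$\mathbf P\big(Z(t)=n,A(t)=a\big)\le\exp\big(t|\nu|-t\,\Theta((n+a)/t)\big).$$

Suppose that $\Theta(z)=0$. As in Minty's lemma for variational inequalities, take $c=z+\theta e_j$ and let $\theta\downarrow0$. This gives $\rho_j(z)\le1$. If $z_j>0$, the choice $c=z-\theta e_j$ gives $\rho_j(z)\ge1$. So $z$ solves (2.2).

It follows that $\Theta$ is bounded away from zero on every compact set containing no solution. If there were no solution, then for $\nu=0$ the total probability would tend to zero. Hence $c^*$ exists, and it is unique by Section 3. The compact set $\{z\ge0:|z|\le2\lambda,\ |z-c^*|\ge\varepsilon\}$ gives the estimate for $Y$.

For $c=c^*$, the product in Proposition 5.1 is at most one. Under $\hat{\mathbf P}_n$, the first sum in the statement is compound Poisson. On $\{A(t)=a\}$, the other two are sums of the first $n_j$ and the first $a_j$ terms of bounded i.i.d. sequences. Chernoff's bound makes each deviation exponentially unlikely in $t$, uniformly in $\varphi$ and in $|n|+|a|\le2\lambda t$. Sum over $(n,a)$ and take $\eta$ small. ∎

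**Lemma 6.2.** *Fix $\varepsilon>0$, $k\ge0$ and a bounded $f$. There is an $\eta>0$ such that, uniformly in $|\nu|\le\eta$,*

$$\lim_{T\to\infty}\mathbf P\Big(\sup_{t\ge T}\big(|Y(t)/t-c^*|+|D_k(f,t)/t-d_k(f)|\big)>\varepsilon\Big)=0 .$$

*Proof.* We may assume $0\le f\le1$. A completed job contributes $\varphi_0=f1_{\{K\ge k\}}$ to $D_k(f,t)$. Any other job contributes $\varphi_1$, which is $f$ if its record has more than $k$ visits and zero otherwise. With $x_k=b_1+\dots+b_k$,

$$\langle\varphi_0,w_0\rangle+\sum_jc_j^*\langle\varphi_1,\bar w_j\rangle=\lambda\,\mathbf E\Big[f(\kappa)\Big(e^{-c^*\cdot\ell(L)}+\int_{x_k}^Le^{-c^*\cdot\ell}\,d(c^*\!\cdot\ell)\Big);K\ge k\Big]=d_k(f).$$

Lemma 6.1 and a union bound give the assertion along integer times. Since $D_k(f,\cdot)$ is nondecreasing, its estimate extends to all times.

For $Y$, choose $k_0$ so that $\lambda\mathbf P(K>k_0)$ is small compared with $\varepsilon$. A job changes $Y$ only when it arrives or completes a stage. For an integer $m$ and $m\le t\le m+1$, therefore,

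$$|Y(t)-Y(m)|\le2\sum_{i=0}^{k_0}\big(D_i(1,m+1)-D_i(1,m)\big)+2\,\#\{\text{arrivals by time }m+1\text{ with }K>k_0\}.$$

The estimates for $D_0,\dots,D_{k_0}$, with a smaller tolerance, and the strong law for the arrivals complete the proof. ∎

Theorem 2.2 is the case $\nu=0$ of this lemma.

### 6.2. The fluid limit

*Proof of Theorem 2.3(1).* By Lemma 6.2, $Y^r(rt)/r\to c^*t$ and $D^r_k(f,rt)/r\to t\,d_k(f)$ in probability, uniformly on compact intervals. The process $A_j^r(t)-(\nu_j/r)\int_0^tZ_j^r(u)\,du$ is a martingale with variance at most $\lambda t$. By Doob's inequality, $\bar Z^r(t)=Z^r(rt)/r$ satisfies

$$\bar Z_j^r(t)=c_j^*t-\nu_j\int_0^t\bar Z_j^r(u)\,du+o(1)$$

in the same sense. Gronwall's lemma gives $\bar Z^r\to z$.

For the measures, apply Lemma 6.1 to bounded continuous functions of the residual requirement. At a symmetric station this requirement is a function of the record, and the image of $w_j$ under it is $\vartheta_j$. ∎

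### 6.3. The steady state

*Proof of Theorem 2.3(2).* The population is dominated by an $M/M/\infty$ queue. So the configuration $\xi$ of the current records regenerates when the network empties, and the cycles are nonlattice with a finite mean. Expectations without a time argument are stationary, and the index $r$ is dropped.

Almost surely $A_j(t)/t\to\nu_j\mathbf EZ_j/r$. Letting $t\to\infty$ in Lemma 6.1 shows that

$$\nu_j\,\mathbf EZ_j/r\to c_j^*\qquad(r\to\infty).\tag{6.1}$$

This gives the fraction of completed jobs, and settles the stations outside $\mathcal B=\{j:c_j^*>0\}$. In the rest of the proof, $y$ denotes only the coordinates in $\mathcal B$. It has an exponential moment under each $w_i$, because $e^{c^*\cdot y}w_i=m_i$ is finite.

*Step 1: departures.* Let $\varphi(\xi,x)$ be a function of a configuration and a record, with $|\varphi|\le C(1+|y(x)|)$ and $C$ independent of $r$. For $i\ge1$, let $\Sigma_i(t)$ be the sum of $\varphi(\xi,x)$ over the abandonments at $i$ up to time $t$. Here $x$ is the record of the departing job and $\xi$ is the configuration it leaves behind. Define $\Sigma_0(t)$ in the same way for completed jobs.

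By (5.1) and the renewal reward theorem, $\Sigma_i(t)/t$ converges almost surely to a finite constant $R_i(\varphi)$. Put $\beta_0=\langle1,w_0\rangle$ and $\beta_i=\nu_i(Z_i+1)/r$. We claim that

$$R_i(\varphi)=\mathbf E\big[\beta_i\langle\varphi(\xi,\cdot),\bar w_i\rangle\big]+O(r^{-1/2}),\qquad\mathbf P(Z_j=0)=O(1/r)\quad(j\in\mathcal B).\tag{6.2}$$

For small $|\theta|$ we have $\langle e^{\theta\varphi}-1,\bar w_i\rangle\le\theta\langle\varphi,\bar w_i\rangle+C'\theta^2$. Let

$$X_t=\theta\,\Sigma_i(t)-\int_0^t\beta_i(u)\big(\theta\langle\varphi(\xi(u),\cdot),\bar w_i\rangle+C'\theta^2\big)\,du .$$

In the reversed network, $\xi(u)$ consists of the marks and the amounts not yet worked off. The jobs counted by $\Sigma_i$ appear with intensity $\beta_i\bar w_i$. The exponential supermartingale of this point process gives $\hat{\mathbf E}_0e^{X_t}\le1$. Proposition 5.1, summed over $a$, now yields

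$$\mathbf E\big[e^{X_t+c^*\cdot I(t)};Z(t)=0\big]\le e^{|\nu|t/r}.$$

As $t\to\infty$, $\mathbf P(Z(t)=0)$ has a positive limit, and $(X_t+c^*\cdot I(t))/t$ converges almost surely to a constant. This constant is therefore at most $|\nu|/r$. Since $\mathbf E\beta_i=O(1)$, the choices $\theta=\pm r^{-1/2}$ and $\theta=0$ prove (6.2).

*Step 2: composition.* Let $|g|\le C(1+|y|)$ and $\langle g,\bar w_i\rangle=0$, and let $S(\xi)$ be the sum of $g$ over the jobs at station $i$. Take

$$\varphi(\xi,x)=g(x)\tanh\big((S(\xi)+g(x))/\sqrt r\big).$$

Every job at $i$ abandons at the same rate, so $R_i(\varphi)=(\nu_i/r)\,\mathbf E[S\tanh(S/\sqrt r)]$. Also $|\langle\varphi(\xi,\cdot),\bar w_i\rangle|\le\langle g^2,\bar w_i\rangle/\sqrt r$. From (6.2) and $u\tanh u\ge|u|-1$,

$$\mathbf E|S|=O(\sqrt r).\tag{6.3}$$

*Step 3: queue lengths.* Let $M$ be the square matrix with columns $\langle y,w_i\rangle$, $i\in\mathcal B$. For a nonzero vector $v$ supported on $\mathcal B$, integration by parts gives

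$$v\cdot Mv=\frac\lambda2\,\mathbf E\Big[e^{-c^*\cdot\ell(L)}(v\cdot\ell(L))^2+\int_0^L(v\cdot\ell)^2e^{-c^*\cdot\ell}\,d(c^*\!\cdot\ell)\Big]>0 .$$

So $M$ is invertible. Integration by parts in (2.1) gives $\langle y,w_0\rangle+Mc^*=(1,\dots,1)$.

Let $V$ be the sum of $y$ over the jobs present, and put $u=M^{-1}V/r$. By (6.1) and (6.3), $\mathbf E|u_j-Z_j/r|\to0$ for $j\in\mathcal B$. The function

$$\psi(v)=\big(1+\|M^{-1}v-z(\infty)\|_2^2\big)^{1/2}$$

has bounded first and second derivatives. The coordinate $V_j$ grows at rate $1_{\{Z_j>0\}}$, and $V$ drops by $y$ when a job leaves the network. Balancing the changes of $r\psi(V/r)$ over a cycle gives

$$\sum_{j\in\mathcal B}\mathbf E\big[\partial_j\psi(V/r)1_{\{Z_j>0\}}\big]=\sum_{i=0}^JR_i(\varphi),\qquad\varphi=r\psi\big((V+y)/r\big)-r\psi(V/r).$$

Here $\varphi=\nabla\psi(V/r)\cdot y+O(|y|^2/r)$. By (6.1) and (6.2), it follows that $\mathbf E[\nabla\psi(V/r)\cdot M(c_j^*-\nu_ju_j)_{j\in\mathcal B}]\to0$. Written out, this says

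$$\mathbf E\,\frac{\sum_{j\in\mathcal B}\nu_j\,(u_j-z_j(\infty))^2}{\big(1+\|u-z(\infty)\|_2^2\big)^{1/2}}\to0 .$$

Hence $Z/r\to z(\infty)$ in $L^1$. Convergence of the measures follows from (6.3) with bounded $g$. ∎

## 7. The Unsaturated Stations

This section proves Theorem 2.4. Discard the classes that are never visited. Class $k$ has station $j(k)$, external arrival rate $\alpha_k$, service rate $\mu_k$ and routing probabilities $p_{km}$. The index 0 stands for the outside. Put

$$v_k=\lambda\,\mathbf E\int_0^Le^{-c^*\cdot\ell(x)}1_{\{\text{the class at }x\text{ is }k\}}\,dx,\qquad F_{0k}=\alpha_k,\qquad F_{km}=v_k\mu_kp_{km}.$$

Then $\sum_{j(k)=j}v_k=\rho_j$. By the Markov property, $\sum_m(F_{mk}-F_{km})$ equals $c^*_{j(k)}v_k$ for a class $k$, and equals $-|c^*|$ for $k=0$.

A state $x$ lists the classes in each position. Let $\pi(x)$ be the product of $v_k$ over its jobs. Write $x^{k,l}$ for $x$ with a class $k$ job inserted in position $l$, and put $\gamma^k(l)=\gamma_{j(k)}(l,n_{j(k)}(x)+1)$. For $k=0$ there is a single value of $l$, with $x^{0,l}=x$ and $\gamma^0(l)=1$.

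Every arrival or service transition has the form $x^{k,l}\to x^{m,l'}$, and its flux under $\pi$ is $\pi(x)F_{km}\gamma^k(l)\gamma^m(l')$. So the generator $Q$, with abandonment rates $\nu_j$, satisfies

$$\frac{\pi Q(x)}{\pi(x)}=-\sum_jc_j^*1_{\{n_j=0\}}+\sum_j\nu_j\big(\rho_j(n_j+1)-n_j\big)\le|\nu|.\tag{7.1}$$

For a probability $p=h\pi$, define

$$\mathcal E(p)=\sum_{x,k,m,l,l'}\pi(x)F_{km}\gamma^k(l)\gamma^m(l')\Big(\sqrt{h(x^{k,l})}-\sqrt{h(x^{m,l'})}\Big)^2 .$$

This functional is convex and bounded. Write $p(n)$ for the probability that the queue lengths equal $n$.

**Lemma 7.1.** *For each $j$, $\ \sum_n|p(n+e_j)-\rho_j\,p(n)|\le C\sqrt{\mathcal E(p)}$.*

*Proof.* Give $x$ the measure $\pi$ and, given $x$, take independent positions $l_k$ with laws $\gamma^k$. Put $u_k=h(x^{k,l_k})^{1/2}$. Then $\|u_0\|_2=1$, and $F_{km}\|u_k-u_m\|_2^2\le\mathcal E(p)$ for $k\ne m$.

Each class is joined to 0 by a path of positive fluxes. The triangle and Cauchy–Schwarz inequalities therefore give $\|u_k^2-u_0^2\|_1\le C\sqrt{\mathcal E(p)}$. The integral of $\sum_{j(k)=j}v_k(u_k^2-u_0^2)$ over $\{n(x)=n\}$ is $p(n+e_j)-\rho_jp(n)$. ∎

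**Lemma 7.2.** *If $\nu=0$, the law at time $t$ has $\mathcal E=O(t^{-1/2}\log t)$. If every $\nu_j$ is positive, the stationary law of the $r$th network has $\mathcal E\le|\nu|/r$.*

*Proof.* We use the inequality

$$a\log(b/a)\le b-a-(\sqrt b-\sqrt a)^2 .\tag{7.2}$$

Let $\nu=0$. Put $\mathsf K=\mathrm{Id}+Q/\Lambda$, where $\Lambda$ is at least twice the largest jump rate. Then $\pi\mathsf K\le\pi$ and $\mathsf K(x,x)\ge1/2$. Let $p_m=h_m\pi$ be the law after $m$ steps from the empty state, and let $H_m=\sum p_m\log h_m$. These sums are finite. We have $H_0=0$. Jensen's inequality gives $H_m\ge-J\log(1+m)$, since the support of $p_m$ has $\pi$-mass at most $(1+m)^J$. By (7.2),

$$\sum_{x,x'}\pi(x)\mathsf K(x,x')\Big(\sqrt{h_{m+1}(x')}-\sqrt{h_m(x)}\Big)^2\le H_m-H_{m+1}.$$

The diagonal terms bound $\sum\pi\,(\sqrt{h_{m+1}}-\sqrt{h_m})^2$ by $2(H_m-H_{m+1})$. Hence $\mathcal E(p_m)\le6\Lambda(H_m-H_{m+1})$.

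The law at time $t$ is a Poisson mixture of the $p_m$. Its weights are $O(t^{-1/2})$, and those with $m>2\Lambda t$ have an exponentially small sum. Convexity and telescoping give the first assertion.

Now let $p=h\pi$ be stationary. The measure $p(x)Q(x,x')$, $x\ne x'$, is finite and has equal marginals. By (7.1), the positive part of $\log h(x')-\log h(x)$ is integrable for it. Truncating $\log h$ and passing to the limit shows that the integral of this difference is zero. Then (7.2) and (7.1) give $0\le|\nu|/r-\mathcal E(p)$. ∎

*Proof of Theorem 2.4.* Let $\varepsilon$ be the bound in Lemma 7.1. It tends to zero by Lemma 7.2.

For $j\in U$, iteration shows that $p(n)$ is within $\varepsilon/(1-\rho_j)$, in $\ell^1$, of $\rho_j^{n_j}p(n-n_je_j)$. So replacing $Z_j$ by an independent geometric variable of ratio $\rho_j$ changes the law by at most $2\varepsilon/(1-\rho_j)$. These replacements are $\ell^1$ contractions, and applying them for all $j\in U$ gives the product form.

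If $\rho_j=1$, telescoping gives $\mathbf P(Z_j=m)\le\varepsilon$ for every $m$. ∎

## 8. A Network Destabilized by Impatience

### 8.1. The network

The four PS stations are $H_1$, $H_2$, the *gate* and the *buffer*. Let $R$ be large, and put

$$S=R^{1/2},\qquad\varepsilon=R^{-1/4},\qquad\mu=R^2,\qquad\alpha=10^{-3},\qquad k=1500 .$$

The first three stations have speed $R$, which amounts to dividing their requirements by $R$. There are two independent Poisson streams.

- *Main jobs* arrive at rate $\alpha$. They follow the route buffer, $H_1$, gate, buffer, $H_2$, gate, repeated $k/2$ times. They require exactly 1 at $H_1$ and $H_2$, exactly $1/10$ at the gate, and an exponential amount of mean $1/S$ at the buffer.
- *Cross jobs* arrive at rate $(R-1)\mu$. They visit the gate, then $H_1$ or $H_2$ with equal probability, and leave. Their two requirements are exponential with means $1/\mu$ and $2/\mu$.

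All random requirements and routing choices are independent. The loads are $1-0.25/R$ at $H_1$ and $H_2$, $1-0.85/R$ at the gate, and $1.5/S$ at the buffer. Cross jobs abandon at rate $\nu$ while at the gate, and there is no other abandonment.

The mechanism is as follows. Cross jobs leave capacity about 1 to the main jobs, and a large batch of main jobs stays together at $H_1$ while $H_2$ has almost none. When the batch reaches the gate, the cross jobs there abandon. This frees $H_1$, and the jobs that had fallen behind the batch catch up with it. So the batch never spreads out. The two stations together do about one unit of main work per unit time, while $\alpha k=1.5$ units arrive.

### 8.2. Estimates on the primitives

For a time interval $I$, let $h_i(I)$ and $g(I)$ be the service given to main jobs by $H_i$ and by the gate, and put $h=h_1+h_2$. Start with $N$ new main jobs in the buffer and no other jobs.

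**Lemma 8.1.** *Fix $R\ge2$, then $\nu>0$ sufficiently small, then $N$ sufficiently large. With probability at least $1/2$, the following hold for all $t$ and all intervals $I\subset[0,t]$, with $\Delta=10(N+t)/R$.*

- (a) *The number of main arrivals in $I$ is within $\Delta$ of $\alpha|I|$. At most $2(N+t)$ main jobs appear by time $t$.*
- (b) *At most $S|I|+\Delta$ jobs leave the buffer in $I$. At least $S|I|-\Delta$ do if it is busy throughout $I$.*
- (c) *No visit of a main job to the gate occupies more than $\Delta$ units of $[0,t]$.*
- (d) $h_i(I)\le g(I)+1.01|I|+\Delta$.
- (e) *If $H_i$ holds a main job throughout $I$, then $h_i(I)\ge\max\{g(I),|I|\}-\Delta$.*

*Proof.* Represent the arrivals and the exponential completions by time changed Poisson processes. The number of cross jobs at the gate can be coupled between two birth and death chains started at zero. Both have birth rate $(R-1)\mu$. In state $m\ge1$, the upper chain has death rate $\nu m$ and the lower chain has death rate $R\mu+\nu m$.

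The maximum of the upper chain on $[0,t]$ is $o(t)$ almost surely. The long run fraction of time that the lower chain spends at zero tends to $1/R$ as $\nu\to0$. Take $\nu$ so small that this fraction is below $1.01/R$.

Apply the strong law to these chains, the Poisson processes and the routing choices. Their laws do not depend on $N$. So for any $\theta>0$, with probability tending to one as $N\to\infty$, all the errors up to time $t$ are at most $\theta(N+t)$, for every $t$. Write $\approx$ and $\lesssim$ for relations that hold up to such errors, with constants depending on $R$. We take $\theta$ small given $R$.

This gives (a) and (b). Put $M=2(N+t)$. The gate never holds more than $2M$ jobs in $[0,t]$, which gives (c).

Let $W(I)$ be the service given by the gate to cross jobs. The number of their completions is $\approx\mu W(I)$, and it is at most the number initially present plus the arrivals. Thus $W(I)\lesssim(R-1)|I|$. The gate is idle only when the lower chain is at zero. Therefore

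$$\max\{g(I),|I|\}\lesssim R|I|-W(I)\lesssim g(I)+1.01|I| .\tag{8.1}$$

Let $q_i$ be the number of cross jobs at $H_i$, and $W_i(I)$ the service they receive. The increment of $q_i$ over $I$ is $\approx(\mu/2)(W(I)-W_i(I))$. While $q_i\ge RM$, cross jobs are served at total rate at least $R^2/(R+1)\ge R-1$. Hence $q_i\lesssim RM$, and

$$|W(I)-W_i(I)|\lesssim2RM/\mu=4(N+t)/R .$$

Finally $h_i(I)\le R|I|-W_i(I)$, with equality if $H_i$ is busy throughout $I$. With (8.1) this gives (d) and (e). ∎

### 8.3. The cycle

From here on the argument is deterministic, on the event of Lemma 8.1. Let $n(s)$ be the number of main jobs at time $s$, and $\Omega(s)$ their total remaining requirement at $H_1$ and $H_2$. Call $s$ *good* if

1. $\Omega(s)\ge kN+s/3$;
2. at most $\varepsilon n(s)$ main jobs are outside the buffer;
3. all but at most $n(s)/1000$ main jobs are in the buffer and bound for the same station $H_i$.

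Time 0 is good.

**Lemma 8.2.** *Let $R$ be larger than a suitable absolute constant. If $s$ is good and $n=n(s)$, there is a good time $s'\in[s+0.98n,\,s+2n]$, and $n(u)\ge n/(7k)$ on $[s,s']$.*

*Proof.* Say that the jobs in condition 3 are bound for $H_1$. The argument allows new arrivals to be bound for either station, so it also covers the other case.

By condition 1 and (a), $(N+s)/(3k)\le n\le2(N+s)$. Use Lemma 8.1 with $t=s+3n$, so that $\Delta=O(n/R)$. The constants in $O(\cdot)$ are absolute, and $o(n)$ means at most $n$ times a function of $R$ that tends to zero.

*Step 1: a batch forms.* Let $I=[s,u]$ with $u\le s+3n$. Apart from $\varepsilon n$ exceptions, each gate visit during $I$ follows a full unit of service at some $H_i$ within $I$. So $g(I)\le(\varepsilon n+h(I))/10$, and (d) gives

$$h(I)\le3|I|+O(\varepsilon n).$$

There are thus $O(n)$ entrances into the buffer in $[s,s+3n]$. By (b), its busy intervals there have length $O(n/S)$. Let $s_1$ be the first time after $s$ at which it is empty. Then $s_1-s=O(n/S)$ and $h([s,s_1])=O(\varepsilon n)$.

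The *batch* consists of the main jobs at $H_1$ at time $s_1$ whose current visit has received service at most $\sqrt\varepsilon$. It has at least $0.999n-o(n)$ members. At that time $H_1$ holds only $o(n)$ other main jobs.

*Step 2: the batch is served.* Let $T$ be the time at which the last of these visits ends. During $[s_1,T]$, no job receives more than one unit of service at $H_1$. By (e) and (a), applied first up to time $\min\{T,s+2n\}$,

$$T-s-o(n)\le h_1([s,T])\le n+\alpha(T-s)+o(n).$$

Hence both $T-s$ and $h_1([s,T])$ are at most $1.002n$.

Let $T'\le T$ be the time at which the service per job at $H_1$, counted from $s_1$, reaches $1-\sqrt\varepsilon$. No batch job leaves $H_1$ before $T'$. By (e),

$$g([T',T])\le h_1([T',T])+\Delta\le2\sqrt\varepsilon\,n+\Delta=o(n).\tag{8.2}$$

So only $o(n)$ batch jobs have left the gate by time $T$. Jobs that enter $H_1$ after $s_1$ are still there at time $T$. Altogether, $o(n)$ jobs pass from $H_1$ through the gate during $[s,T]$.

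It follows that $H_2$ has at most $0.001n+\alpha(T-s)+o(n)\le0.003n$ main visits in $[s,T]$. Therefore $h_2([s,T])\le0.003n$ and $g([s,T])\le0.0003n+o(n)$. Since $h_1([s,T])\ge0.999n-o(n)$, property (d) gives $T-s\ge0.98n$.

*Step 3: the other jobs join it.* In any interval $I\subset[s_1,T]$, at most $\alpha|I|+o(n)$ main jobs enter $H_2$. Indeed, they either come from $H_1$ or are new arrivals, delayed by $O(n/S)$ in the buffer.

Let $u\in[s+n/2,T]$. By (e) and the bound on $h_2$, station $H_2$ is free of main jobs at some time in $[s_1,u]$. Let $u'$ be the supremum of these times. Then

$$u-u'-\Delta\le h_2([u',u])\le\alpha(u-u')+o(n).$$

So $u-u'=o(n)$, and $H_2$ holds $o(n)$ main jobs at time $u$. Consequently only $o(n)$ main jobs leave $H_2$ in an interval of length $o(n)$ ending at $T$. Visits to the gate and to the buffer last $o(n)$. Hence at time $T$, all but $o(n)$ main jobs are at $H_1$ or are batch jobs at the gate.

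*Step 4: the stations are flushed.* Put $s'=T+2\Delta$. At time $T$, at most $0.003n$ main jobs do not belong to the batch. By (b), only $O(n/S)$ jobs leave the buffer in $[T,s']$. Therefore

$$h([T,s'])\le0.004n .$$

By (c), the batch has passed the gate by time $T+\Delta$. With (8.2), this gives $g([T,T+\Delta])\ge0.09n$. Property (e) now forces each $H_i$ to be free of main jobs at some time in $[T,T+\Delta]$.

Using (c) again, every main job that was outside the buffer at time $T$ has passed the gate by time $s'$. So at time $s'$, only $O(n/S)$ main jobs are outside the buffer. By Step 3, all but $o(n)$ main jobs are in the buffer and bound for $H_2$.

*Step 5: the work has grown.* We have $h([s,s'])\le1.01n\le1.04(s'-s)$, while the arrivals add at least $1.5(s'-s)-k\Delta$ to $\Omega$. Thus condition 1 holds at $s'$, and $n(s')\ge(N+s')/(3k)\ge n/(6k)$. Since $1/S=\varepsilon^2$, conditions 2 and 3 follow from Step 4 when $R$ is large.

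Finally, at least $n/2$ batch jobs are present throughout $[s,T]$. On $[T,s']$ we have $n(u)\ge n(s')-O(\Delta)\ge n/(7k)$. ∎

*Proof of Theorem 2.6.* Starting from the empty network, there is a positive probability that $N$ main jobs arrive before any other event. The event of Lemma 8.1 then has conditional probability at least $1/2$. On it, Lemma 8.2 can be iterated, and the good times tend to infinity.

Between consecutive good times $s$ and $s'$, we have $u\le(3k+2)n(s)$ and $n(u)\ge n(s)/(7k)$. So the population grows linearly and never returns to zero. The same positive probability of escape is available each time the network empties. By the strong Markov property, it empties only finitely often. ∎
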